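\documentclass[a4paper]{amsart}

\title{Planar rigidity without finite presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=black,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcor}[alphtheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\begin{abstract}
We prove the $k$-planar conjecture of Georgakopoulos and Papasoglu for every finitely generated group whose finite subgroups have bounded order. In particular, a finitely generated torsion-free group with a $k$-planar Cayley graph is a free product of free and surface groups, and so has a planar Cayley graph. The same conclusions hold if the group is only assumed to map regularly to a bounded-degree graph with no countable clique minor.

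The proof has two independent parts. We show that in a one-ended group with bounded torsion, spheres can be connected up inside annuli of linear width. We then prove the conjecture for all one-ended quasi-transitive graphs with this property.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group is called \emph{virtually planar} if it has a subgroup of finite index with a planar Cayley graph. These are the groups which are virtually free products of free and surface groups, and very coarse information is enough to recognise them. Building on the characterisation of groups quasi-isometric to planes, MacManus showed that a quasi-isometry to any planar graph suffices \cite[Cor.~D]{Mac23}. He has recently replaced the planar graph by any graph which excludes a countable clique as a minor \cite{Mac26}.

It is much less clear what happens when edges are allowed to cross. A graph is \emph{$k$-planar} if it has a drawing in the plane in which no edge crosses more than $k$ others, and \emph{almost planar} if it is $k$-planar for some $k$. Benjamini--Schramm \cite{BS96} showed that, in bounded degree, this is equivalent to the existence of a \emph{regular} (that is, Lipschitz and bounded-to-one) map to a bounded-degree planar graph. It is therefore a quasi-isometry invariant, and we may speak of almost planar groups. The following is due to Georgakopoulos--Papasoglu \cite[Prob.~9.4]{GP25}; see also Esperet--Giocanti \cite{EG24}.

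\begin{conjecture}[The $k$-planar conjecture]\label{conj}
An almost planar, connected, locally finite, quasi-transitive graph is quasi-isometric to a planar graph.
\end{conjecture}

MacManus \cite[Conj.~1.1]{Mac26} gives an equivalent form, in which the hypothesis is a regular map to a bounded-degree graph excluding a countable clique. The main result to date is that of Mackay--MacManus--Spriano \cite{MMS26}, who proved Conjecture~\ref{conj} for coarsely simply connected graphs. Together with \cite{Mac26}, this settles both forms for finitely presented groups. Beyond finite presentation, the conjecture was known for amenable groups, and for groups in which an invariant such as the separation profile already rules out almost planarity; see \cite[Sec.~1.1]{MMS26}.

Say that a group has \emph{bounded torsion} if there is a bound on the orders of its finite subgroups. This includes all virtually torsion-free groups, and so all finitely generated linear groups in characteristic zero. Our main theorem proves both forms of the conjecture for these groups, with no assumption on their presentations.

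\begin{restatable}{alphtheorem}{main}\label{thm:main}
Let $G$ be a finitely generated group with bounded torsion. The following are equivalent.
\begin{enumerate}
\item $G$ admits a regular map to a bounded-degree graph which excludes a countable clique.
\item $G$ is almost planar.
\item $G$ is virtually planar.
\end{enumerate}
\end{restatable}

In the absence of torsion there is no need to pass to finite index.

\begin{alphcor}\label{cor:torsion-free}
A finitely generated torsion-free group has a $k$-planar Cayley graph for some $k$ if and only if it has a planar Cayley graph. Such a group is a free product of a free group and finitely many fundamental groups of closed aspherical surfaces.
\end{alphcor}

Theorem~\ref{thm:main} follows from a theorem about graphs and a theorem about groups. They are linked by the following property.

\begin{definition}\label{def:annuli}
A connected graph $\Gamma$ has \emph{connected annuli} if there is an integer $\lambda\geq2$ such that the following holds for every vertex $x$ and every integer $r\geq1$. Any two vertices at distance $r+1$ from $x$ which lie in the same component of $\Gamma-B(x,r)$ are joined by a path in $B(x,\lambda r)\setminus B(x,r)$.
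\end{definition}

In the language of Brieussel--Gournay \cite{BG18}, this essentially says that the connection thickness of spheres grows at most linearly. In a coarsely simply connected graph the thickness is bounded, so our condition is much weaker. It holds, for example, in the lamplighter group with its natural generators \cite{BG18}.

\begin{restatable}{alphtheorem}{graphs}\label{thm:graphs}
Let $\Gamma$ be a connected, locally finite, quasi-transitive, one-ended graph with connected annuli. If $\Gamma$ is almost planar, then it is coarsely simply connected and quasi-isometric to a planar graph.
\end{restatable}

\begin{restatable}{alphtheorem}{annuli}\label{thm:annuli}
Every Cayley graph of a finitely generated, one-ended group with bounded torsion has connected annuli.
\end{restatable}

The new content of Theorem~\ref{thm:graphs} is coarse simple connectivity, after which \cite{MMS26} applies. Our methods also give information when the torsion is unbounded.

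\begin{restatable}{alphtheorem}{plane}\label{thm:plane}
Let $G$ be a finitely generated group which admits a regular map to the hyperbolic plane. Then either $G$ is virtually a closed hyperbolic surface group, or every finitely generated subgroup of $G$ with bounded torsion is virtually free.
\end{restatable}

We do not decide Conjecture~\ref{conj} in full. By Theorem~\ref{thm:main}, a group for which it fails must contain arbitrarily large finite subgroups. If such a group is one-ended, then Theorems~\ref{thm:plane} and~\ref{thm:mms} show that all of its finitely generated torsion-free subgroups are free.

\subsection{Outline}

If annuli in a one-ended group $G$ are badly disconnected, then its finitely presented approximations split over finite subgroups. To prove Theorem~\ref{thm:annuli}, we show that this cannot go on forever when the torsion is bounded. For free products, the corresponding statement is a lemma of Scott and Delzant \cite{Sco73,Swa04}, and related results appear in \cite{Dun98,Gui08}. We give a proof using von Neumann dimension, in the spirit of Linnell's accessibility theorem \cite{Lin83}.

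For Theorem~\ref{thm:graphs}, we may assume by \cite{MMS26} that $\Gamma$ maps regularly to $\HH$. Think of the image as a union of overlapping `sheets'. Since $\Gamma$ is not known to be coarsely simply connected, each sheet may have holes of every size, and other sheets might hide in these holes. Connected annuli force large holes to be polynomially far apart, so in the hyperbolic plane they are extremely sparse. It follows that only boundedly many sheets can lie over a common large disc.

We then pass to a disc carrying as many sheets as possible. The idea of extremising a multiplicity also appears in \cite{MMS26}, and earlier in work of Bonk--Kleiner \cite{BK02}. Over this disc no sheet can overlap itself, and we obtain a drawing of a large ball of $\Gamma$ in which distant edges cross evenly. Finally, we use quasi-transitivity to pass a long isometric cycle through the middle of a sheet. Such a cycle would have to surround more vertices than hyperbolic geometry permits.

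\section{Preliminaries}\label{sec:prelims}

We fix notation and state the results which we take from the literature.

\subsection{Graphs}

Graphs are simple, connected and locally finite, and carry their path metrics. Cayley graphs are taken with respect to finite generating sets. We write $B(U,r)$ for the set of vertices within distance $r$ of $U$. An edge or walk lies \emph{in} a vertex set if all of its vertices do. Modulo $2$, every closed walk in $B(x,r)$ is a sum of closed walks in $B(x,r)$ of length at most $2r+1$.

For a vertex set $A$, let $\delta A$ be the set of edges with exactly one endpoint in $A$. Sets of this form are \emph{cuts}. A set $F$ of edges is \emph{even on} a walk if the walk traverses edges of $F$ an even number of times. Thus $F$ is a cut exactly when it is even on every closed walk. In a one-ended graph, every finite cut is $\delta A$ for some finite $A$.

A bounded-degree graph is \emph{non-amenable} if there is $h>0$ such that $|\delta A|\geq h|A|$ for all finite $A$. In this case there is $c>0$ such that
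\begin{equation}\label{eq:growth}
|B(x,r)|\geq e^{cr}\qquad\text{for all $x$ and all $r\geq1$.}
\end{equation}

A graph is \emph{coarsely simply connected} if it becomes simply connected once all cycles up to some fixed length are filled with discs. A cycle is \emph{isometric} if its own path metric agrees with that of the graph. Any other cycle splits into two shorter closed walks. Hence a graph whose isometric cycles have bounded length is coarsely simply connected.

\subsection{Regular maps}

A map $f:V(\Gamma)\to\HH$ is \emph{$\kappa$-regular} if adjacent vertices have images at distance at most $\kappa$, and the preimage of every disc of radius $1$ has at most $\kappa$ elements. Regular maps between bounded-degree graphs are defined in the same way. They are closed under composition, and include quasi-isometries and inclusions of finitely generated subgroups.

\begin{theorem}[{\cite[Thms.~A, D]{MMS26}}]\label{thm:mms}
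Let $\Gamma$ be an almost planar quasi-transitive graph.
\begin{enumerate}
\item If $\Gamma$ is coarsely simply connected, then it is quasi-isometric to a planar graph.
\item If $\Gamma$ is one-ended, then either it is quasi-isometric to the Euclidean plane, or it is non-amenable and admits a regular map to $\HH$.
\end{enumerate}
\end{theorem}

The non-amenability in (2) is the amenable case of Conjecture~\ref{conj}. It follows from \cite{BS96}, as explained in \cite[Sec.~1.1]{MMS26}.

\begin{theorem}[{\cite[Thm.~D, Cor.~E]{Mac26}}]\label{thm:macmanus}
Let $G$ be a finitely generated group with a regular map to a bounded-degree graph excluding a countable clique. If $G$ is accessible then it is almost planar, and if $G$ is finitely presented then it is virtually planar.
\end{theorem}

\subsection{Curves in the hyperbolic plane}

Write $D(p,R)$ for the closed disc of radius $R$ about $p\in\HH$. Its area is $2\pi(\cosh R-1)$.

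Let $P$ and $Q$ be finite sums of paths in $\HH$, with coefficients modulo $2$. If neither meets the boundary of the other, then they have an intersection number $P\cdot Q\in\Z/2$. It is bilinear wherever it is defined, and is unchanged by small perturbations. If $Z$ is a closed curve, let $w(Z,p)\in\Z/2$ be the parity of its winding number about $p\notin Z$. Then $P\cdot Z=\sum_{p\in\partial P}w(Z,p)$.

We say that $Z$ \emph{encloses} $p$ if $p\in Z$ or $w(Z,p)=1$. In this case $p$ lies in every disc containing $Z$. A curve which winds around $p$ and stays at distance at least $t$ from $p$ has length at least $2\pi\sinh t$. Therefore
\begin{equation}\label{eq:enclose}
Z\text{ encloses }p\quad\Longrightarrow\quad d(p,Z)\leq\log(1+\operatorname{length}(Z)).
\end{equation}
We also need the parity theorem of van Kampen and Hanani.

\begin{theorem}[\cite{vK33,Han34}]\label{thm:van-kampen}
Let $g:K_{3,3}\to\HH$ be continuous, and suppose that $g(v)\notin g(e)$ whenever the vertex $v$ is not incident with the edge $e$. Then $\sum g(e)\cdot g(e')=1$, where the sum is over unordered pairs of disjoint edges.
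\end{theorem}

\subsection{Splittings and derivations}

Groups act on trees without inversions, and we refer to \cite{DD89} for Bass--Serre theory. A finitely generated group is \emph{accessible} if it splits as a finite graph of groups with finite edge groups, in which every vertex group is finite or one-ended. The vertex groups are then finitely generated. Finitely presented groups are accessible by Dunwoody \cite{Dun85}, and so are finitely generated groups with bounded torsion by Linnell \cite{Lin83}.

A \emph{derivation} from a group $H$ to a left $\CC H$-module $M$ is a map $\theta$ with $\theta(hh')=\theta(h)+h\theta(h')$. Equivalently, $\xi\mapsto h\xi+\theta(h)$ is an affine action of $H$ on $M$. The derivation is \emph{inner} if this action has a fixed point. Every derivation of a finite group is inner. If $H$ is finitely generated and one-ended then $H^1(H;\CC H)=0$, and so every derivation from $H$ to a free $\CC H$-module is inner.

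Let $G$ be a countable group. A closed subspace $V\subseteq(\ell^2G)^n$ which is invariant under right translation has a von Neumann dimension $\dim V\in[0,n]$. We use the following properties; see \cite[Sec.~1.1]{Luc02}.
\begin{enumerate}
\item If $V\subseteq V'$ then $\dim V\leq\dim V'$, with equality only if $V=V'$.
\item For a bounded equivariant map $\rho:V\to V'$ we have $\dim V=\dim\ker\rho+\dim\overline{\rho(V)}$.
\item Dimension is continuous under decreasing intersections.
\item The subspace $(\ell^2G)^E$ fixed by left translation by a subgroup $E$ has dimension $1/|E|$, where $1/\infty=0$.
\end{enumerate}

\section{Connecting the annuli}\label{sec:annuli}

In this section we prove Theorem~\ref{thm:annuli}. Throughout, $G$ is a finitely generated group whose finite subgroups have order at most $b$.

A \emph{group over $G$} is a finitely generated group $H$ with a homomorphism $\pi:H\to G$. Homomorphisms between groups over $G$ are required to commute with these maps. An action of $H$ on a tree is \emph{admissible} if its edge stabilisers are finite and $\pi$ is injective on each vertex stabiliser.

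Fix a finite generating set for every finitely generated subgroup $A\leq G$. Let $A_L$ be the group with these generators, and with those relations of $A$ which have length at most $L$. It is a group over $G$ in the obvious way.

\begin{definition}
The subgroup $A$ is \emph{stable} if there is $L$ such that, for every group $H$ over $G$ with an admissible action, the image of every homomorphism $A_L\to H$ over $G$ fixes a vertex.
\end{definition}

If some $L$ has this property then so does every larger one. Finite subgroups are stable, and our aim is to show that one-ended subgroups are too.

Call an admissible action \emph{normalised} if it has no global fixed vertex, its quotient graph is finite, its vertex stabilisers are finite or one-ended, and the group of each non-loop edge of the quotient is proper in both of its vertex groups. If $H$ has an admissible action with no fixed vertex, then it has a normalised one. Indeed, first pass to the minimal subtree. The vertex groups embed in $G$ and so are accessible, and we split them accordingly. Finally, collapse one by one the non-loop edges whose group equals one of their vertex groups.

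For a group $H$ over $G$, let $\Der(H)$ be the space of derivations $H\to\ell^2G$, where $H$ acts by left translation via $\pi$. Evaluation on a finite generating set $S$ identifies $\Der(H)$ with a closed right-invariant subspace of $(\ell^2G)^S$. Put
\[
z(H):=\dim\Der(H).
\]
This does not depend on $S$.

\begin{lemma}\label{lem:dimension}
Let $H$ be a group over $G$ with a normalised action on a tree $T$, and suppose that $\pi(H)$ is one-ended. Let $W\subseteq\Der(H)$ be the closure of the set of derivations which are inner on every vertex stabiliser.
\begin{enumerate}
\item The derivations in $W$ with values in $\CC G$ are dense in $W$.
\item We have $\dim W\in\frac1{b!}\Z$ and $\dim W>1$.
\item Every infinite vertex stabiliser $H_v$ satisfies $z(H_v)\leq z(H)-\frac1{2b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A derivation $\theta$ is inner on all vertex stabilisers exactly when there is a map $\Phi:V(T)\to\ell^2G$ with $\Phi(hv)=h\Phi(v)+\theta(h)$ for all $h$ and $v$. Such a pair $(\theta,\Phi)$ is determined by the value of $\Phi$ at a base vertex, together with the increments of $\Phi$ along one oriented edge $e$ from each orbit. As $T$ is a tree, these may be any elements of $\ell^2G$ and of the spaces $(\ell^2G)^{\pi(H_e)}$, respectively. Each $\theta(h)$ is a finite linear combination of left translates of these parameters. Finitely supported parameters are dense, and (1) follows.

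The pairs with $\theta=0$ are given by an element of $(\ell^2G)^{\pi(H_v)}$ for each orbit of vertices. Hence
\[
\dim W=1+\sum_e\frac1{|H_e|}-\sum_v\frac1{|H_v|}\in\frac1{b!}\Z,
\]
where the sums are over the quotient graph. Suppose that some $H_v$ is infinite, and choose a spanning tree of the quotient rooted at $v$. Each other vertex $u$, paired with the edge $e$ to its parent, contributes $1/|H_e|-1/|H_u|\geq1/(2b)$. Each remaining edge contributes at least $1/b$. There is at least one edge, so
\begin{equation}\label{eq:gap}
\dim W\geq1+\tfrac1{2b}.
\end{equation}
If instead all vertex stabilisers are finite, then $H$ is virtually free and $1-\dim W$ is its Euler characteristic. This is negative, because a group with a one-ended quotient is not virtually cyclic. This proves (2).

For (3), we first show that restriction $\rho:\Der(H)\to\Der(H_v)$ is surjective. The group $H$ is built from $H_v$ by amalgams and HNN extensions over finite subgroups, and an affine action extends over each step. For an amalgam, let the new factor fix a point which is fixed by the edge group. For an HNN extension, let the stable letter carry a fixed point of one associated subgroup to a fixed point of the other. In both cases the linear part is given by $\pi$.

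Now $\rho(W)$ lies in the closure of the inner derivations of $H_v$, which has dimension at most $1$. So $z(H)-z(H_v)=\dim\ker\rho\geq\dim W-1$, and we apply \eqref{eq:gap}.
\end{proof}

\begin{proposition}\label{prop:stable}
Every finitely generated one-ended subgroup of $G$ is stable.
\end{proposition}

\begin{proof}
Suppose not. Let $z_0\geq 0$ be the infimum of $z$ over all counterexamples, and choose a counterexample $A$ with $z(A)<z_0+1/(4b)$. Let $S$ be its generating set. The spaces $\Der(A_L)\subseteq(\ell^2G)^S$ decrease to $\Der(A)$, so $z(A_L)<z_0+1/(2b)$ for all large $L$ (compare \cite{Pic06}). We consider only such $L$.

Since $A$ is not stable, each $A_L$ has a quotient $H^L$ over $G$ with a normalised action. We have $z(H^L)\leq z(A_L)$. By Lemma~\ref{lem:dimension}(3), every one-ended vertex stabiliser of $H^L$ has $z<z_0$. Thus all vertex stabilisers of $H^L$, viewed as subgroups of $G$, are stable.

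We claim that, for fixed $L$ and all sufficiently large $L'$, the identity on $S$ induces a homomorphism $H^L\to H^{L'}$ which takes vertex stabilisers into vertex stabilisers. Write the generators of each of the finitely many vertex groups $V$ of $H^L$ as words in $S$. The edge groups are finite, so $H^L$ has a presentation on $S$ consisting of the relations of the groups $V$ and finitely many others. All of these relations hold in $A$, so any finitely many of them hold in $H^{L'}$ once $L'$ is large. Arrange this for the finitely many others, and for the defining relations of $V_N$ for each $V$, where $N$ witnesses the stability of $V$. The image of $V_N$ in $H^{L'}$ then fixes a vertex, and so embeds in $G$. It follows that every relation of $V$ holds in $H^{L'}$. This proves the claim.

Choose $L_1<L_2<\cdots$ so that the claim applies to consecutive terms, and let $W_n\subseteq(\ell^2G)^S$ be the space which Lemma~\ref{lem:dimension} attaches to $H^{L_n}$. Then $W_1\supseteq W_2\supseteq\cdots$. The dimensions lie in $\frac1{b!}\Z$, so the sequence is eventually equal to some $W$. We have
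\[
W\subseteq\bigcap_n\Der(A_{L_n})=\Der(A).
\]
As $A$ is one-ended, every derivation $A\to\CC G$ is inner. By Lemma~\ref{lem:dimension}(1), $W$ lies in the closure of the inner derivations. So $\dim W\leq1$, contrary to Lemma~\ref{lem:dimension}(2).
\end{proof}

We now translate stability into geometry.

\annuli*

\begin{proof}
Let $\Gamma$ be a Cayley graph of such a group $G$, use its generating set to define $G_L$, and write $B(r):=B(1,r)$. We verify Definition~\ref{def:annuli} with $\lambda=4$ for all large $r$. Increasing $\lambda$ then deals with the finitely many remaining radii.

Suppose that $u$ and $v$ lie at distance $r+1$ from $1$, and are joined by a path outside $B(r)$ but by no path in $B(4r)\setminus B(r)$. Let $K$ be the component of $u$ in this annulus. Define a function $\phi$ on oriented edges to be $1$ on edges from $B(r)$ to $K$, to be $-1$ on their reverses, and to be $0$ elsewhere. On edges in $B(4r)$, it is the increment of the indicator function of $K$. So $\phi$ sums to zero along every closed walk in $B(4r)$. On the other hand, consider the closed walk which follows a geodesic from $1$ to $u$, continues to $v$ outside $B(r)$, and returns to $1$ along a geodesic. Along this walk $\phi$ sums to $1$. Let $\omega_0$ be its label.

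Put $L:=4r+4$. Every $g\in B(r+1)$ has a unique lift $\tilde g\in G_L$ of length at most $r+1$, and these lifts span a copy of $B(r+1)$ in the Cayley graph of $G_L$. Let $\tilde\phi$ equal $\phi$ on this copy and $0$ elsewhere. If a closed walk of length at most $L$ meets the copy, then all its vertices have length at most $3r+3\leq 4r$. Any of them which projects to an element $g\in B(r+1)$ equals $\tilde g$, by a relation of length at most $L$. So the sum of $\tilde\phi$ along the walk equals the sum of $\phi$ along its projection, which is zero.

For a word $\omega$ and $g\in G_L$, let $\tilde\phi(g,\omega)$ be the sum of $\tilde\phi$ along the walk from $g$ with label $\omega$. The formula
\[
\tilde\theta(\omega):=\sum_{g\in G_L}\tilde\phi(g^{-1},\omega)\,g
\]
satisfies the derivation identity and vanishes on the relators of $G_L$. It therefore defines a derivation $G_L\to\CC G_L$. Let $\theta:G_L\to\CC G$ be its projection. The coefficient of $1$ in $\theta(\omega_0)$ is $1$, although $\omega_0$ is trivial in $G$. Thus $\theta$ does not factor through $G$.

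The group $G_L$ is finitely presented, so it splits over finite subgroups with finite or one-ended vertex groups. On each vertex group $V$ the derivation $\tilde\theta$ is inner, and hence so is $\theta$. It follows that $\ker(V\to G)$ acts trivially in the affine action given by $\theta$. Let $H$ be the quotient of $G_L$ by the normal closure of these kernels, so that $\theta$ factors through $H$. This is the fundamental group of the graph of groups in which every vertex and edge group has been replaced by its image in $G$. In particular, $H$ has an admissible action. If $r$ is large, then $H$ fixes a vertex by Proposition~\ref{prop:stable}. But then $H\to G$ is an isomorphism and $\theta$ factors through $G$, a contradiction.
\end{proof}

\section{Stacking sheets}\label{sec:sheets}

We turn to Theorem~\ref{thm:graphs}. In this section and the next, $\Gamma$ is a one-ended, non-amenable, bounded-degree graph with connected annuli, and $f:\Gamma\to\HH$ is a $\kappa$-regular map. We extend $f$ over the edges by geodesic segments. A disc of radius $R$ contains the images of $O(e^R)$ vertices, and the images of $O(s)$ edges come within distance $1$ of a path of length at most $s$, for $s\geq1$. Implied constants depend only on $\Gamma$ and $\kappa$, as does the meaning of `large' in the lemmas of this section. A closed walk \emph{encloses} a point if its image does.

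\subsection{Small sets of edges}

We first convert the hypothesis on annuli, which concerns sets of small diameter, into a statement about sets of small cardinality.

\begin{lemma}\label{lem:small-sets}
There is $\alpha\geq1$ with the following property. Let $s\geq2$, let $F$ be a set of at most $s$ edges, and let $U\subseteq V(\Gamma)$. Suppose that $F$ is even on every closed walk of length at most $s^\alpha$ in $B(U,s^\alpha)$. Then some cut $F'\subseteq F$ contains every edge of $F$ with an endpoint in $U$.
\end{lemma}

\begin{proof}
Put $\mu:=3\lambda+1$ and $\alpha:=\log_2(3\mu^2)$. Let $n:=\lfloor\log_2s\rfloor+1$, so that $2^n>s$ and $3\mu^n\leq s^\alpha$. Let $F'$ be a maximal cut contained in $F$, and put $E:=F\setminus F'$. Then $E$ satisfies the same parity hypothesis as $F$, and contains no nonempty cut. Let $X$ be the set of endpoints of edges in $E$, and suppose that there is some $x_0\in X\cap U$.

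We show by induction on $j\leq n$ that, if $x\in X$ and $B(x,\mu^j)\subseteq B(x_0,\mu^n)$, then $B(x,\mu^j)$ contains at least $2^j$ edges of $E$. The case $j=n$ contradicts $|E|\leq s$, and the case $j=0$ is clear.

Suppose that $j<n$ and $B(x,\mu^{j+1})\subseteq B(x_0,\mu^n)$. Put $r:=3\mu^j$, and let $E_x\neq\emptyset$ be the set of edges of $E$ in $B(x,r)$. Assume that $B(x,\lambda r)$ contains no further edges of $E$. Since $2\lambda r+1\leq s^\alpha$, the set $E_x$ is then even on every closed walk in $B(x,\lambda r)$. In an arbitrary closed walk meeting $B(x,r)$, each excursion outside $B(x,r)$ can be replaced by a path in $B(x,\lambda r)\setminus B(x,r)$. So $E_x$ is even on every closed walk, and is a nonempty cut. This is impossible.

Hence there is $x'\in X$ with $r<d(x,x')\leq\lambda r$. The balls $B(x,\mu^j)$ and $B(x',\mu^j)$ are disjoint and lie in $B(x,\mu^{j+1})$, which completes the induction.
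\end{proof}

The next lemma says that a short path between two large holes cannot cross our graph in any essential way.

\begin{lemma}\label{lem:holes}
Let $s$ be large, let $U\subseteq V(\Gamma)$, and let $\sigma$ be a path in $\HH$ of length at most $s$. Suppose that neither endpoint of $\sigma$ is enclosed by a closed walk of length at most $s^{2\alpha}$ in $B(U,s^{2\alpha})$. Let $P$ be a walk in $U$ which is either closed, or has both endpoints mapped to distance at least $(\log s)^2$ from $\sigma$. Then $f(P)\cdot\sigma=0$.
\end{lemma}

\begin{proof}
Put $N:=B(U,s^{2\alpha})$. Considering walks of length two, we see that the endpoints of $\sigma$ lie on the image of no edge in $N$. After a small perturbation, $\sigma$ also avoids the images of the vertices of $N$. Let $F$ be the set of edges $e$ in $N$ with $f(e)\cdot\sigma=1$. Then $|F|\leq s^2$, and $F$ is even on every closed walk of length at most $s^{2\alpha}$ in $N$.

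By Lemma~\ref{lem:small-sets} and one-endedness, there is a finite set $A$ such that $\delta A\subseteq F$ and $\delta A$ contains every edge of $F$ used by $P$. Non-amenability gives $|A|=O(s^2)$. If $f(P)\cdot\sigma=1$, then $P$ is not closed and has an endpoint $a\in A$. No edge in $B(a,(\log s)^2/(2\kappa))$ has image meeting $\sigma$, so this ball lies in $A$. For large $s$ this contradicts \eqref{eq:growth}.
\end{proof}

\subsection{Covering discs}

From now on we put $\beta:=5\alpha$.

\begin{definition}
A set $U\subseteq V(\Gamma)$ \emph{$L$-covers} a disc $D\subseteq\HH$ if every point of $D$ is enclosed by some closed walk of length at most $L$ in $U$.
\end{definition}

These are our sheets. They can be found near every vertex.

\begin{lemma}\label{lem:sheets-exist}
Let $R$ be large. For every vertex $x$, the ball $B(x,R^\beta)$ $R^\beta$-covers some disc of radius $R$. This disc lies in $D(f(x),\kappa R^\beta)$.
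\end{lemma}

\begin{proof}
By \eqref{eq:growth} and regularity, there is a path $P$ of length $O(R)$ from $x$ to a vertex $v$ with $d(f(x),f(v))\geq2R$. Let $p_-$ and $p_+$ be the two points on the perpendicular bisector of $[f(x),f(v)]$ at distance $R^2/4$ from its midpoint. Suppose that neither disc $D(p_\pm,R)$ is $R^\beta$-covered by $B(x,R^\beta)$, and choose points $q_\pm\in D(p_\pm,R)$ witnessing this.

Let $\sigma$ be the piecewise geodesic path through $q_-,p_-,p_+,q_+$. It has length at most $R^2$. Since $f(P)$ stays within distance $O(R)$ of the midpoint, we have $f(P)\cdot\sigma=1$. Both endpoints of $f(P)$ lie at distance at least $R$ from $\sigma$. This contradicts Lemma~\ref{lem:holes}, applied with $s=R^2$ and $U=V(P)$.

The last assertion holds because $D(f(x),\kappa R^\beta)$ contains the image of every walk in $B(x,R^\beta)$.
\end{proof}

The key point is that, on almost every smaller disc, a sheet has only smaller holes.

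\begin{lemma}\label{lem:descent}
Let $R$ be large, let $R/100\leq t\leq R/10$, and suppose that $U$ $e^{\sqrt R}$-covers $D(p,R)$. Choose $p'\in D(p,R/2)$ uniformly at random with respect to area. With probability at least $1-e^{-R/4}$, the set $B(U,t^\beta)$ $t^\beta$-covers $D(p',t)$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of points of $D(p,R)$ which are enclosed by no closed walk of length at most $t^\beta$ in $B(U,t^\beta)$. We may assume that there is some $q\in Q$. Choose a closed walk $Z$ in $U$, of length at most $e^{\sqrt R}$, which encloses $q$. No point of $Q$ lies on $f(Z)$, so $w(f(Z),q)=1$.

Let $q'\in Q$. Since $(2R)^{2\alpha}\leq t^\beta$, Lemma~\ref{lem:holes} applies to $\sigma=[q,q']$ with $s=2R$. It gives $w(f(Z),q')=w(f(Z),q)=1$. Thus the single walk $Z$ encloses the whole of $Q$.

By \eqref{eq:enclose}, the set $Q$ is covered by at most $e^{\sqrt R}$ discs of radius $2\sqrt R$. Its $t$-neighbourhood therefore has area $O(e^{3\sqrt R+R/10})$, while $D(p,R/2)$ has area at least $e^{R/2}$. Any $p'$ outside this neighbourhood has the required property.
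\end{proof}

\begin{definition}[Stack]
An \emph{$m$-stack of radius $R$} consists of a disc $D$ of radius $R$ and vertex sets $U_1,\ldots,U_m$, at pairwise distance greater than $R^\beta$, each of which $e^{\sqrt R}$-covers $D$. The stack is \emph{fine} if each $U_i$ in fact $R^\beta$-covers $D$.
\end{definition}

\begin{proposition}\label{prop:stacks}
There is an integer $m\geq1$ such that, for all sufficiently large $R$, there is a fine $m$-stack of radius $R$ but no $(m+1)$-stack of radius $R$.
\end{proposition}

\begin{proof}
Choose $R_0$ so that Lemma~\ref{lem:descent} applies and $R^\beta\leq e^{\sqrt R}$ whenever $R\geq R_0$, and so that $\sum_{j\geq1}\exp(-10^jR_0/4)\leq1/2$.

Take an $n$-stack of radius $R\geq10R_0$, and apply Lemma~\ref{lem:descent} to all of its sets, using $t=R/10$ and the same random point. The enlarged sets lie at pairwise distance greater than $R^\beta-2t^\beta\geq t^\beta$. By linearity of expectation, there is a stack of radius $R/10$ with at least $(1-e^{-R/4})n$ sets. Repeating this, we reach a stack with at least $n/2$ sets whose radius lies in $[R_0,10R_0)$. These sets are disjoint, and by \eqref{eq:enclose} each contains a vertex mapped within distance $O(1)$ of the centre of the disc. Regularity gives $n=O(1)$.

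We may therefore let $m$ be the largest integer for which there are $m$-stacks of arbitrarily large radius. Lemma~\ref{lem:sheets-exist} shows that $m\geq1$. When $R$ is large we have $me^{-R/4}<1$, and then Lemma~\ref{lem:descent} turns an $m$-stack of radius $R$ into a fine $m$-stack of any radius in $[R/100,R/10]$. By iteration, fine $m$-stacks of every sufficiently large radius exist.
\end{proof}

\section{Excluding long cycles}\label{sec:cycles}

We now use a maximal stack to redraw a large ball of $\Gamma$, and then deduce Theorem~\ref{thm:graphs}.

\begin{proposition}\label{prop:even}
For all sufficiently large $n$, there are a vertex $o$ and a continuous map $g$ from the subgraph induced by $B(o,2n)$ to $\HH$ with the following properties.
\begin{enumerate}
\item At every point, the distance between $g$ and $f$ is at most $n^{1/4}$.
\item For each vertex $v$, no other point has image $g(v)$.
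\item If edges $e$ and $e'$ lie at distance at least $n^{1/4}$ in $\Gamma$, then $g(e)\cdot g(e')=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $t$ and $\ell$ by $\ell=t^\beta$ and $\ell^\beta=n^{1/4}$. Let $m$ be as in Proposition~\ref{prop:stacks}, and take a fine $m$-stack $U_1,\ldots,U_m$ over a disc $D(p,n^2)$. By \eqref{eq:enclose}, there is $o\in U_1$ with $d(f(o),p)=O(\log n)$.

For each $u\in B(o,2n)$, Lemma~\ref{lem:sheets-exist} gives a disc $D(q_u,t)$ which is $\ell$-covered by $B(u,\ell)$. Using \eqref{eq:enclose} again, choose $u^*\in B(u,\ell)$ with $d(f(u^*),q_u)\leq t/4$. We claim that
\begin{equation}\label{eq:isolated}
v\in B(o,3n),\ \ d(u,v)>3\ell\quad\Longrightarrow\quad d(f(u^*),f(v))\geq t/4.
\end{equation}
Suppose that this fails for $v$, and put $\tau:=t^{1/(2\beta)}$. By Lemma~\ref{lem:sheets-exist}, the ball $B(v,\sqrt t)$ $\sqrt t$-covers a disc $D'\subseteq D(f(v),\kappa\sqrt t)$ of radius $\tau$. This disc lies in both $D(q_u,t)$ and $D(p,n^2)$. Hence each of the sets
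\[
B(u,\ell),\quad B(v,\sqrt t),\quad U_2,\ \ldots,\ U_m
\]
$n^{2\beta}$-covers $D'$. As $\tau$ is a fixed positive power of $n$, we have $n^{2\beta}\leq e^{\sqrt\tau}$. The first two sets are more than $\ell$ apart, and lie within distance $4n$ of $U_1$. So all pairwise distances exceed $\tau^\beta=\sqrt t$. We have found an $(m+1)$-stack of radius $\tau$, which is impossible for large $n$. This proves \eqref{eq:isolated}.

For each edge $e=uv$ in $B(o,2n)$, choose a path $P_e$ of length at most $2\ell+1$ from $u^*$ to $v^*$. Define $g(u):=f(u^*)$ and $g(e):=f(P_e)$. Then $g$ is within distance $O(\ell)$ of $f$, which gives (1).

Let $e$ and $e'$ be as in (3). We apply Lemma~\ref{lem:holes} with $U=V(P_e)$, $\sigma=f(P_{e'})$ and $s=\ell^2$. Since $s^{2\alpha}=\ell^{4\alpha}$ and $n^{1/4}=\ell^{5\alpha}$, the set $B(U,s^{2\alpha})$ lies in $B(o,3n)$, at distance greater than $3\ell$ from $e'$. By \eqref{eq:isolated}, its vertices are mapped to distance at least $t/4$ from the endpoints of $\sigma$. By \eqref{eq:enclose}, no closed walk of length at most $s^{2\alpha}$ in this set encloses either endpoint. Similarly, \eqref{eq:isolated} shows that the endpoints of $f(P_e)$ lie at distance at least $t/4-\kappa\geq(\log s)^2$ from $\sigma$. The lemma now gives (3).

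Finally, a small perturbation into general position achieves (2) and preserves (1) and (3).
\end{proof}

Symmetry has played no part since Section~\ref{sec:annuli}. It enters in the following step.

\begin{proposition}\label{prop:no-cycles}
If $\Gamma$ is quasi-transitive, then its isometric cycles have bounded length.
\end{proposition}

\begin{proof}
Suppose that $Z_0$ is an isometric cycle of very large length $n$. Let $o$ and $g$ be given by Proposition~\ref{prop:even}, and put $r:=\lfloor\sqrt n\rfloor$. All walks below lie in $B(o,2n)$. We abbreviate $g(P)\cdot g(Q)$ to $P\cdot Q$, and $w(g(C),g(v))$ to $w(C,v)$. Call two subgraphs \emph{far} from each other if their distance is at least $n^{1/4}$. Walks which are far from each other have intersection number zero. In particular, if $C$ is a closed walk, then
\begin{equation}\label{eq:constant}
w(C,\cdot)\text{ is constant on the vertices of any connected subgraph far from }C.
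\end{equation}

\smallskip
\emph{Step 1: a closed walk which surrounds a distant vertex.}
Take a shortest path to $Z_0$ from a vertex at distance $n$ from $Z_0$, and let $x\in Z_0$ be its endpoint. After applying an automorphism, $d(x,o)=O(1)$. This path and the two directions along $Z_0$ give three geodesics $T_1,T_2,T_3$ of length $\lfloor n/4\rfloor$ starting at $x$. They satisfy
\[
d(T_i(a),T_j(a'))\geq\tfrac12\max\{a,a'\}\qquad(i\neq j).
\]
By non-amenability, a finite component of $\Gamma-B(x,2r)$ has at most $e^{O(r)}$ vertices. The component of $T_i(2r+1)$ contains a ball of radius $n/8$ about the tip of $T_i$, and so is infinite by \eqref{eq:growth}. Since $\Gamma$ is one-ended, these three components coincide.

Put $y_i:=T_i(r)$ and $x':=T_1(2r+1)$. Let $P_i$ be the part of $T_i$ from $x$ to $y_i$. Let $Q_i$ follow $T_i$ from $y_i$ to $T_i(2r+1)$, and then continue to $x'$ in $B(x,2\lambda r)\setminus B(x,2r)$. Then $d(P_i,Q_j)\geq r/2$ for $i\neq j$. Let $C_i$ be the closed walk formed by the $P_j$ and $Q_j$ with $j\neq i$. Since $y_i$ lies on both $P_i$ and $Q_i$, we have $d(y_i,C_i)\geq r/2$.

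Choose a point outside a disc containing the image of $g$, and join it to each $g(y_i)$ by a generic path $\sigma_i$. Together with the $g(P_i)$ and $g(Q_i)$, these paths define a map of $K_{3,3}$ to $\HH$. Theorem~\ref{thm:van-kampen} gives
\[
1=\sum_{i\neq j}P_i\cdot Q_j+\sum_i\sigma_i\cdot g(C_i)=\sum_iw(C_i,y_i).
\]
Fix $i$ with $w(C_i,y_i)=1$, and put $C:=C_i$.

\smallskip
\emph{Step 2: passing the long cycle through this vertex.}
By quasi-transitivity, some translate $Z$ of $Z_0$ contains a vertex $y$ with $d(y,y_i)=O(1)$. Then $w(C,y)=1$ by \eqref{eq:constant}, and $C$ lies in $B(y,3\lambda r)\setminus B(y,r/3)$.

Let $z\in Z$ lie at distance $\lfloor n/2\rfloor$ from $y$. The ball $B(z,n/4)$ is far from $C$ and has at least $e^{cn/4}$ vertices. The curve $g(C)$ lies in a disc of radius $O(r)$, and so encloses the $g$-images of at most $e^{O(r)}$ vertices. By \eqref{eq:constant}, we have $w(C,z)=0$. Let $Z^+$ and $Z^-$ be the two arcs of $Z$ from $y$ to $z$. Then
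\[
C\cdot Z^+=w(C,y)+w(C,z)=1.
\]
No vertex of $C$ is within distance $r/20$ of both arcs. Otherwise we would find $z^\pm\in Z^\pm$ with $r/4\leq d(y,z^\pm)\leq n/4$ and $d(z^+,z^-)\leq r/10$, although $Z$ is isometric.

View $C$ as a set of edges modulo $2$. Let $C^+$ consist of those edges with an endpoint within distance $r/40$ of $Z^+$, and let $C^-$ consist of the rest. Then $C^+$ is far from $Z^-$, and $C^-$ is far from $Z^+$. Every vertex of $\partial C^+=\partial C^-$ lies at distance at least $r/40$ from $Z$. Therefore
\[
\sum_{v\in\partial C^+}w(Z,v)=C^+\cdot Z=C^+\cdot Z^+=C\cdot Z^+=1.
\]
We conclude that $w(Z,v)=1$ for some vertex $v$ of $C$ with $d(v,Z)\geq r/40$.

\smallskip
\emph{Step 3: counting.}
By \eqref{eq:constant}, we have $w(Z,u)=1$ for every $u\in B(v,r/80)$. Apply the geodesic homotopy from $g(Z)$ to $f(Z)$. It shows that each such $g(u)$ either lies within distance $n^{1/4}$ of $f(Z)$, or is enclosed by $f(Z)$. In both cases, using \eqref{eq:enclose}, the point $f(u)$ lies within distance $3n^{1/4}$ of one of the $n$ points of $f(V(Z))$. Thus
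\[
e^{cr/80}\leq|B(v,r/80)|=O\bigl(n\exp(3n^{1/4})\bigr).
\]
Since $r=\lfloor\sqrt n\rfloor$, this is false for large $n$.
\end{proof}

\graphs*

\begin{proof}
If $\Gamma$ is quasi-isometric to the Euclidean plane, then both conclusions hold. Otherwise, Theorem~\ref{thm:mms}(2) places us in the setting of Section~\ref{sec:sheets}. By Proposition~\ref{prop:no-cycles}, the graph $\Gamma$ is coarsely simply connected, and we apply Theorem~\ref{thm:mms}(1).
\end{proof}

\section{Rigidity for groups}\label{sec:groups}

It remains to assemble the pieces.

\main*

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ follow from the description of almost planarity by regular maps \cite[Thm.~1.8]{BS96}.

Assume (1). By Linnell's theorem $G$ is accessible, so it is almost planar by Theorem~\ref{thm:macmanus}. Split $G$ over finite subgroups with finite or one-ended vertex groups. Each one-ended vertex group is finitely generated and almost planar, and has bounded torsion. By Theorems~\ref{thm:annuli} and~\ref{thm:graphs}, its Cayley graphs are coarsely simply connected, so it is finitely presented. Hence $G$ is finitely presented, and Theorem~\ref{thm:macmanus} gives (3).
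\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion-free}]
Let $G$ be finitely generated, torsion-free and almost planar. By accessibility, $G$ is a free product of a free group and finitely many one-ended groups. By Theorem~\ref{thm:main}, each one-ended factor is virtually the fundamental group of a closed aspherical surface. Being torsion-free, it is itself such a fundamental group \cite{EM82}. Free groups and surface groups have planar Cayley graphs, and this property passes to free products. The converse is trivial.
\end{proof}

Our last result comes from stacking the cosets of a surface subgroup.

\plane*

\begin{proof}
Let $f:G\to\HH$ be regular, and suppose that some finitely generated subgroup with bounded torsion is not virtually free. This subgroup is almost planar, since $\HH$ is quasi-isometric to a bounded-degree planar graph. By Theorem~\ref{thm:main}, it contains the fundamental group $\Sigma$ of a closed aspherical surface. There is no regular map from $\Z^2$ to $\HH$, as their separation profiles show \cite{BST12}, so the surface is hyperbolic. Suppose for a contradiction that $\Sigma$ has infinite index in $G$.

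A Cayley graph $\Gamma$ of $\Sigma$ satisfies the standing assumptions of Section~\ref{sec:sheets}. Each left coset $a\Sigma$ gives a regular map $x\mapsto f(ax)$ from $\Gamma$ to $\HH$, with a constant independent of $a$. Say that the coset $L$-covers a disc if $V(\Gamma)$ does so for this map. We claim that, for every $m$, there are arbitrarily large $R$ for which $m$ distinct cosets $R^\beta$-cover a common disc $D(p,R)$.

The case $m=1$ is Lemma~\ref{lem:sheets-exist}. Given $m$ such cosets, with $R$ large in terms of $m$, choose $a\in G$ with $d(f(a),p)=O(\log R)$. The ball of radius $m$ about $a$ in $G$ meets at least $m+1$ cosets, so it contains an element of a new coset. Put $t:=R^{1/(2\beta)}$. By Lemma~\ref{lem:sheets-exist}, this coset $\sqrt R$-covers a disc of radius $t$ contained in $D(p,R)$. All $m+1$ cosets then $e^{\sqrt t}$-cover this disc. By Lemma~\ref{lem:descent}, they $(t/10)^\beta$-cover a common disc of radius $t/10$. This proves the claim.

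Now apply Lemma~\ref{lem:descent} repeatedly, as in the proof of Proposition~\ref{prop:stacks}. We obtain a disc, of radius bounded independently of $m$, which meets the images of at least $m/2$ cosets. For large $m$ this contradicts the regularity of $f$.
\end{proof}

\end{document}
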